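\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\newcommand{\A}{\mathbf A}
\newcommand{\G}{\mathbf G}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\AK}{A_0^{\mathrm{Kum}}}
\newcommand{\KK}{\mathscr K^{+}}
\newcommand{\cX}{\mathcal X}
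\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Kzero}{\textup{(K$_0$)}}

\begin{document}

\title[From Kummer varieties over $\Q$ to zero-cycles on products]{From rational points on Kummer varieties over $\Q$ to zero-cycles on products and on rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balestrieri and Newton deduced local-global principles for 0-cycles on products of Kummer varieties, K3 surfaces and rationally connected varieties from hypotheses on the rational points of every factor over every finite extension of the ground field. We show that much of this follows from one hypothesis over $\Q$. If the Brauer-Manin obstruction controls rational points on Kummer varieties over $\Q$, then it does so over every number field, and it controls 0-cycles of every degree on their products. We also show that weak approximation with Brauer-Manin obstruction for 0-cycles of degree $0$ on Kummer varieties implies the same for all rationally connected varieties. It implies, moreover, that Colliot-Th\'el\`ene's conjecture for 0-cycles of degree $1$ is stable under arbitrary products.
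\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral variety over a number field $k$. Global reciprocity forces the closure of $X(k)$ in $X(\A_k)$ to lie in the Brauer-Manin set $X(\A_k)^{\Br}$. The Brauer-Manin obstruction is the only obstruction to the Hasse principle if $X(\A_k)^{\Br}\neq\emptyset$ implies $X(k)\neq\emptyset$. It is the only obstruction to weak approximation if $X(k)$ is dense in $X(\A_k)^{\Br}$. Colliot-Th\'el\`ene conjectured both properties for rationally connected varieties, and Skorobogatov did so for K3 surfaces. For Kummer varieties they are the subject of \cite[Question~7.10]{BN}. Their analogues for 0-cycles are expected to hold for every $X$, following Colliot-Th\'el\`ene, Sansuc, Kato and Saito (see \cite{CT95} and \cite[\S1]{HW16}).

Liang \cite{Li13} showed that, for a rationally connected variety, the statements for rational points over all finite extensions of $k$ imply those for 0-cycles over $k$. Ieronymou \cite{Ie} did the same for K3 surfaces. The main theorem of Balestrieri and Newton \cite[Thm.~1.5]{BN} treats products of such varieties and of geometrically Kummer varieties. It needs a hypothesis on each factor over all finite extensions of $k$, and a coprimality condition on the degree when a Kummer factor has dimension at least $3$. In \cite[\S8]{BN} they ask when a hypothesis over the ground field alone would do. In this paper we derive such conclusions from a hypothesis on the class of Kummer varieties over $\Q$. Kummer varieties are attached to arbitrary $2$-coverings of abelian varieties, as in Section~\ref{sec:classes}.

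\begin{thm}\label{thm:two}
Suppose that the Brauer-Manin obstruction is the only obstruction to the Hasse principle for rational points on Kummer varieties over $\Q$. Let $W$ be a product of Kummer varieties over any number field, and let $\delta$ be any integer. Then the $2$-primary Brauer-Manin obstruction is the only obstruction to the Hasse principle for 0-cycles of degree $\delta$ on $W$.
\end{thm}

Let $\KK_k$ consist of the Kummer varieties over $k$ and the geometrically Kummer varieties over $k$ of dimension at least $3$. The remaining geometrically Kummer varieties are K3 surfaces. Our main theorem is the following.

\begin{thm}\label{thm:main}
Suppose that the Brauer-Manin obstruction is the only obstruction to the Hasse principle (respectively, to weak approximation) for rational points on Kummer varieties over $\Q$. Let $k$ be any number field and let $W$ be a finite product of $k$-varieties, each of which is
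\begin{enumerate}
\item a member of $\KK_k$, or
\item a rationally connected variety with a 0-cycle of degree $1$, or
\item a K3 surface or a rationally connected variety for which the Brauer-Manin obstruction is the only obstruction to the Hasse principle (respectively, to weak approximation) for rational points over all finite extensions of $k$.
\end{enumerate}
Then, for every $\delta\in\Z$, the Brauer-Manin obstruction is the only obstruction to the Hasse principle (respectively, to weak approximation) for 0-cycles of degree $\delta$ on $W$.
\end{thm}

No local-global principle is assumed for the factors of types (1) and (2). For those of type (2), weak approximation is inherited from Kummer varieties, and only the following hypothesis is needed:
\begin{itemize}
\item[\Kzero] for every Kummer variety $Y$ with a rational point over a number field, the Brauer-Manin obstruction is the only obstruction to weak approximation for 0-cycles of degree $0$ on $Y$.
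\end{itemize}
This is a special case of the general conjecture on 0-cycles. By the case of a single factor of type (1), it follows from the weak approximation hypothesis of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:rc}
Assume \Kzero. Let $X$ be a rationally connected variety over a number field $k$. The Brauer-Manin obstruction is the only obstruction to weak approximation for 0-cycles of degree $\delta$ on $X$ whenever $X$ has a 0-cycle of degree $\delta$. In particular, the sequence
\[
A_0(X)\longrightarrow\prod_vA_0(X_{k_v})\longrightarrow\Hom(\Br X,\Q/\Z)
\]
is always exact, where $A_0$ denotes the Chow group of 0-cycles of degree $0$.
\end{thm}

The same method applies to products with no geometric restriction on the factors.

\begin{thm}\label{thm:prod}
Assume \Kzero. Let $X_1,\dots,X_r$ be smooth, projective, geometrically integral varieties over a number field $k$. If the Brauer-Manin obstruction is the only obstruction to weak approximation for 0-cycles of degree $1$ on each $X_i$, then the same holds for $\prod_iX_i$.
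\end{thm}

Liang \cite{Li23} proved a product theorem of this kind without \Kzero. He allows at most one curve of positive genus, and the other factors must have finite Brauer groups modulo constants and satisfy hypotheses over extensions of $k$.

In some cases only Kummer surfaces enter our argument. This gives the next result. For unconditional evidence in dimension $2$, see \cite{Ga} and \cite{GL}.

\begin{cor}\label{cor:ell}
Assume Skorobogatov's conjecture on weak approximation for Kummer surfaces over number fields. Let $A$ be a product of $g\geq2$ elliptic curves over a number field. Then the Brauer-Manin obstruction is the only obstruction to weak approximation for 0-cycles of every degree on $\Kum A$. The same holds for $A$ if its Tate-Shafarevich group is finite.
\end{cor}

The key point behind these three results concerns the generic point of a variety. If its class is the image of a 0-cycle on a Kummer variety over the function field, then we can specialise that Kummer variety over a number field whose completions contain all the local data to be approximated. An exterior product of two 0-cycles of degree $0$ on pointed curves is such an image. By deforming unions of conjugate rational curves, we show that exterior products account for all 0-cycles of degree $0$ on a pointed rationally connected variety.

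Our last result concerns rational points. It answers the question of \cite[\S8]{BN} for the class of Kummer varieties, and it reduces the Kummer case of \cite[Question~7.10]{BN} to $k=\Q$. It is not a formal consequence of Weil restriction, which does not preserve this class.

\begin{thm}\label{thm:up}
Let $l/k$ be an extension of number fields. If the Brauer-Manin obstruction is the only obstruction to the Hasse principle (respectively, to weak approximation) for rational points on all Kummer varieties over $k$, then the same holds for all members of $\KK_l$.
\end{thm}

\begin{rmk}
All these results are reductions, and we prove none of their hypotheses. We do not remove the hypothesis on K3 factors, nor do we produce 0-cycles of degree $1$ on rationally connected varieties. The hypothesis over $\Q$ concerns Kummer varieties of all dimensions; a statement involving only the given factors, which contains \cite[Thm.~1.5]{BN}, is Theorem~\ref{thm:liang}. Holmes and Pannekoek \cite{HP} showed that the weak approximation hypothesis forces the ranks of quadratic twists to be unbounded, so it may well be too optimistic. This is why Theorems~\ref{thm:rc} and~\ref{thm:prod} assume only \Kzero.
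\end{rmk}

\subsection{Structure of the paper}
Section~\ref{sec:classes} introduces the varieties we use. Sections~\ref{sec:br} and~\ref{sec:control} treat their Brauer groups, and Section~\ref{sec:cycles} collects facts on 0-cycles. Section~\ref{sec:liang} gives a variant of Liang's argument that works in every degree. The main work is in Section~\ref{sec:type}, where we prove Theorems~\ref{thm:rc} and~\ref{thm:prod} and Corollary~\ref{cor:ell}, and in Section~\ref{sec:up}, where we prove Theorem~\ref{thm:up} and deduce Theorems~\ref{thm:two} and~\ref{thm:main}.

\subsection{Notation and terminology}
\[
\begin{array}{rl}
F & \text{is a field of characteristic $0$, with absolute Galois group $\Gamma_F$},\\
k & \text{is a number field},\\
\overline X & \text{is the base change of a variety $X$ to an algebraic closure},\\
\Br_0X & \text{is the group of constant classes in $\Br X$},\\
R_{l/k} & \text{denotes Weil restriction},\\
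N_{F'/F} & \text{denotes the norm, or the push-forward of 0-cycles},\\
M\{p\} & \text{is the $p$-primary torsion subgroup of an abelian group $M$}.
\end{array}
\]
A variety is \emph{nice} if it is smooth, projective and geometrically integral. A rationally connected variety is a nice variety that is geometrically rationally connected.

\section{Some classes of varieties}\label{sec:classes}

\begin{defn}[{\cite[Defn~2.1]{SZ17}}]
Let $A/F$ be an abelian variety of dimension $g\geq2$ and let $T$ be a torsor under $A[2]$. On the $2$-covering $V=(A\times T)/A[2]$, the map $[-1]$ induces an involution $\iota$ with fixed locus $T$. Let $\widetilde V$ be the blow-up of $V$ along $T$. The nice variety $\Kum V=\widetilde V/\iota$ is a \emph{Kummer variety}. The branch divisor $D$ of $\widetilde V\to\Kum V$ is a $\PP^{g-1}$-bundle over $T$. A nice variety $X$ is \emph{geometrically Kummer} if $\overline X$ is a Kummer variety.
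\end{defn}

For $b\in F^*$, let $V^b$ be the quadratic twist of $V$ with respect to $\iota$. It is the $2$-covering of the twist $A^b$ attached to the same torsor $T$.

\begin{lemma}\label{lem:geom}
If $X\in\KK_k$ and $X(\A_k)\neq\emptyset$, then $X$ is a Kummer variety over $k$.
\end{lemma}

\begin{proof}
We may assume that $g=\dim X\geq3$. By \cite[Prop.~2.6]{SZ17}, $2K_{\overline X}$ is the class of $(g-2)D$. This is the only effective divisor in its class, because $D$ is exceptional. So $D$ is defined over $k$. As $\Pic\overline X$ is torsion-free \cite[Cor.~2.4]{SZ17}, the class $\frac12[D]$ is Galois invariant. It comes from $\Pic X$ because $X(\A_k)\neq\emptyset$. Hence the double cover $\widetilde V$ descends to $k$. The map from $\widetilde V$ to its Albanese torsor $V$ is geometrically the blow-down. The covering involution induces an involution of $V$ whose fixed locus $T$ is a torsor under the $2$-torsion of the Albanese variety. Thus $V$ is the $2$-covering attached to $T$, and $X=\Kum V$.
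\end{proof}

\begin{defn}
A nice variety $X/F$ is \emph{admissible} if $\Pic\overline X$ is torsion-free and $\Br X/\Br_0X$ is finite. This property is a stable birational invariant. A smooth, geometrically integral variety is called admissible if its nice models are, and $\Br_{\mathrm{nr}}$ denotes the Brauer group of such a model.
\end{defn}

For a Kummer variety $X$ over a finitely generated field $F$, the groups $\Br X/\Br_0X$ and $(\Br\overline X)^{\Gamma_F}$ are finite \cite[Cor.~2.8]{SZ17}. So Kummer varieties and geometrically Kummer varieties over such fields are admissible. The same is true of K3 surfaces \cite[Thm.~1.2]{SZ08} and of rationally connected varieties. On an admissible variety over $k$, orthogonality to any subgroup of the Brauer group is an open condition that involves only finitely many places.

\section{Preliminaries on Brauer groups of products and Weil restrictions}\label{sec:br}

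Put $\mu=\Q/\Z(1)$. Let $X/F$ be nice with $\Pic\overline X$ torsion-free, or equivalently with $\HH^1(\overline X,\mu)=0$. Put $H(X)=\HH^2(\overline X,\mu)$. The Kummer sequence and the Hochschild-Serre spectral sequence give exact sequences
\begin{gather}
0\to\Pic X\otimes\Q/\Z\to\HH^2(X,\mu)\to\Br X\to0,\label{eq:kum}\\
\Br F\to\HH^2(X,\mu)\to H(X)^{\Gamma_F}\to\HH^3(F,\G_m).\label{eq:hs}
\end{gather}
The last map in \eqref{eq:hs} is zero if $X(F)\neq\emptyset$. It is also zero if $F=k$ or $F=k(t)$, since then $\HH^3(F,\G_m)=0$.

The next lemma is an easy case of results on products \cite{SZ14} and on Weil restrictions \cite{Zh}.

\begin{lemma}\label{lem:prod}
A product of nice admissible $k$-varieties is admissible. If $l/k$ is finite and $X/l$ is nice and admissible, then $Z=R_{l/k}X$ is admissible and $Z(\A_k)^{\Br}=X(\A_l)^{\Br}$.
\end{lemma}

\begin{proof}
The K\"unneth formula gives $\HH^1=0$ for a product $X\times Y$, and $H(X\times Y)=H(X)\oplus H(Y)$. By \eqref{eq:kum} and \eqref{eq:hs}, the map $\Br X\oplus\Br Y\to\Br(X\times Y)$ is onto. In the same way, $H(Z)$ is induced from $H(X)$. Pull-back along $Z_l\to X$ followed by corestriction induces the Shapiro isomorphism $H(X)^{\Gamma_l}\cong H(Z)^{\Gamma_k}$. So it maps $\Br X/\Br_0X$ onto $\Br Z/\Br_0Z$, compatibly with the Brauer-Manin pairings.
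\end{proof}

\section{Controlling Brauer groups over field extensions and in families}\label{sec:control}

\begin{lemma}\label{lem:fields}
Let $S$ be a finite set of places of $k$ and let $E_v$, for $v\in S$, be \'etale $k_v$-algebras of the same degree $N$. Let $q_1,q_2$ be finite places outside $S$. There is a field extension $l/k$ of degree $N$, totally ramified at $q_1$ and $q_2$, with $l\otimes_kk_v\cong E_v$ for $v\in S$.
\end{lemma}

\begin{proof}
Take a monic polynomial close to one defining $E_v$ at each $v\in S$ and Eisenstein at $q_1$ and $q_2$, and apply Krasner's lemma.
\end{proof}

\begin{lemma}\label{lem:ram}
Let $X/k$ be nice and admissible. Let $l/k$ be totally ramified at two places of good reduction for $X$ with distinct residue characteristics. Then $\Br X\to\Br X_l/\Br_0X_l$ is onto.
\end{lemma}

\begin{proof}
Given a prime $p$, let $I$ be an inertia group at one of the two places that does not divide $p$. Then $I$ acts trivially on $H(X)\{p\}$, and $\Gamma_k=I\,\Gamma_l$. Hence $H(X)^{\Gamma_l}=H(X)^{\Gamma_k}$. Now use \eqref{eq:kum} and \eqref{eq:hs}.
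\end{proof}

The next lemma is a $p$-primary form of Harari's specialisation theorem \cite[\S3.5]{Ha}. It is obtained from Serre's Frattini argument \cite[\S10.6]{SeMW}.

\begin{lemma}\label{lem:spec}
Let $U$ be a smooth irreducible $k$-variety with function field $F$, and let $p$ be a prime. Let $\cY\to U$ be smooth and projective, with admissible generic fibre $Y$. Suppose that $Y(F)\neq\emptyset$ or $F=k(t)$. After shrinking $U$, there exist a finite subgroup $B\subset(\Br\cY)\{p\}$ and a connected finite \'etale cover $\widetilde U\to U$ with the following property. If $L/k$ is finite and $u\in U(L)$ has connected fibre in $\widetilde U$, then $B$ maps onto $(\Br\cY_u/\Br_0\cY_u)\{p\}$.
\end{lemma}

\begin{proof}
Choose a finite $p$-group $B\subset\Br Y$ that generates $(\Br Y)\{p\}$ modulo constants, and shrink $U$ so that $B\subset\Br\cY$. The image $G$ of $\pi_1(U)$ in the automorphism group of $H(Y)\{p\}$ is a compact $p$-adic Lie group. Its Frattini subgroup is therefore open, and defines a Galois cover $\widetilde U$. If $u$ has connected fibre, then $\Gamma_L$ maps onto $G$. Hence
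\[
H(\cY_u)\{p\}^{\Gamma_L}=H(Y)\{p\}^{\Gamma_F}.
\]
Let $a\in\HH^2(\cY_u,\mu)\{p\}$. By \eqref{eq:hs}, its image in this group lifts to some $b\in\HH^2(Y,\mu)\{p\}$. The map $\Pic\cY\to\Pic Y$ is onto. So by \eqref{eq:kum}, after changing $b$ by a constant class, we may assume that $b$ extends to $\cY$ and has image in $B$. Then $a-b|_{\cY_u}$ is geometrically trivial, hence constant.
\end{proof}

\begin{lemma}\label{lem:point}
Let $U$ be a smooth irreducible $k$-variety and $\widetilde U\to U$ a connected finite \'etale cover. For $j$ in a finite set, let $v_j$ be a place of $k$, let $K_j/k_{v_j}$ be finite, and let $x_j\in U(K_j)$. The $v_j$ need not be distinct. Then there exist a finite extension $L/k$, a point $u\in U(L)$ with connected fibre in $\widetilde U$, and distinct places $w_j\mid v_j$ of $L$ with $k_{v_j}$-isomorphisms $L_{w_j}\cong K_j$ under which $u$ is arbitrarily close to $x_j$.
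\end{lemma}

\begin{proof}
After moving the $x_j$ slightly and shrinking $U$, there is a finite \'etale map $h$ from $U$ to an open subset $U_0$ of an affine space. Complete the algebras $\prod_{v_j=v}K_j$ to a common degree by adding copies of $k_v$. Lemma~\ref{lem:fields} gives a field $k_1$ that has the $K_j$ as completions at distinct places. We take $q_1$ unramified in the field of constants of $\widetilde U$, so that $\widetilde U_{k_1}$ is connected. Hilbert's irreducibility theorem with weak approximation gives $t\in U_0(k_1)$, close to each $h(x_j)$, with connected fibre in $\widetilde U$. Its fibre in $U$ is a point $u$ over a field $L$. By the inverse function theorem this fibre has a $K_j$-point close to $x_j$, which defines $w_j$.
\end{proof}

\section{Preliminaries on zero-cycles and correspondences}\label{sec:cycles}

Let $X/k$ be nice. A family $(z_v)$ of 0-cycles on the $X_{k_v}$ is \emph{orthogonal} to $\alpha\in\Br X$ if $\sum_v\inv_v\alpha(z_v)=0$. We use the notion of weak approximation of \cite{Li13} and \cite{BN}.

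\begin{defn}
Let $B\subset\Br X$ be a subgroup. The obstruction given by $B$ is the only obstruction to the \emph{Hasse principle for 0-cycles of degree $\delta$} if the existence of a family $(z_v)$ of degree $\delta$ orthogonal to $B$ implies the existence of a 0-cycle $z$ of degree $\delta$ on $X$. It is the only obstruction to \emph{weak approximation} if, for every such family, every $n\geq1$ and every finite set of places $S$, there is such a $z$ with $z=z_v$ in $\CH_0(X_{k_v})/n$ for all $v\in S$.
\end{defn}

We need three standard facts about a smooth projective variety $X/F$.
\begin{itemize}
\item[(a)] Every 0-cycle is rationally equivalent to one supported on a given dense open subset \cite[p.~599]{CT05}.
\item[(b)] Let $X$ be nice of positive dimension, $z$ a 0-cycle and $P\neq0$ an effective 0-cycle. For large $m$, the cycle $z+mP$ is rationally equivalent to a reduced effective one. This is Riemann-Roch on a nice curve through the supports.
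\item[(c)] If $F$ is a local field, then $X(F)\to\CH_0(X)/n$ is locally constant \cite[Lemme~1.8]{Wi}.
\end{itemize}

A \emph{correspondence} from a nice variety $Z$ to a nice variety $W$ is a class $\Pi\in\CH_{\dim Z}(Z\times W)$. It induces maps $\Pi_*$ on $\CH_0$ over every extension of the ground field, compatibly with norms. Let $\eta\in Z(F(Z))$ be the generic point. By (a), these maps depend only on $\Pi_*\eta\in\CH_0(W_{F(Z)})$, and every class in this group arises. In particular, a rational map defines a correspondence.

The following is a form of Harari's formal lemma.

\begin{lemma}\label{lem:formal}
Let $U$ be a dense open subset of a nice $k$-variety $Z$, and let $B\subset\Br U$ be a finite subgroup. Let $(z_v)$ be a family of 0-cycles on the $U_{k_v}$ orthogonal to $\Br Z$, and let $S$ be a finite set of places. There are a finite set $S'\supset S$ and 0-cycles $z'_v$ on $U_{k_v}$, for $v\in S'$, such that $z'_v=z_v$ for $v\in S$ and $\sum_{v\in S'}\inv_v\beta(z'_v)=0$ for all $\beta\in B$.
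\end{lemma}

\begin{proof}
Put $B_0=B\cap\Br Z$. Enlarge $S$ so that $B_0$ vanishes on all 0-cycles at places outside $S$. Then $\beta\mapsto\sum_{v\in S}\inv_v\beta(z_v)$ is a character of $B/B_0$. By \cite[Thm.~2.1.1]{Ha}, each $\beta\in B\setminus B_0$ takes a non-zero value on $U(k_v)$ for infinitely many $v$. So the evaluations at points of $U(k_v)$, for $v\notin S$, generate the dual of $B/B_0$. A suitable sum of them cancels our character.
\end{proof}

\section{From rational points to zero-cycles of any degree}\label{sec:liang}

This section follows the method of \cite{Li13}, \cite{Ie} and \cite{BN}. Lemma~\ref{lem:ram} replaces their conditions of linear disjointness and coprimality.

\begin{prop}\label{prop:field}
Let $X/k$ be nice and admissible of positive dimension, and let $P$ be a closed point of $X$. Let $(z_v)$ be a family of 0-cycles of degree $\delta$, and let $S$ be a finite set of places. For all large $m$ there are an extension $l/k$ of degree $\delta+m\deg P$ and a point $(x_w)\in X(\A_l)$ such that
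\begin{enumerate}
\item $\sum_{w\mid v}N_{l_w/k_v}x_w=z_v+mP$ in $\CH_0(X_{k_v})$ for $v\in S$;
\item $\Br X\to\Br X_l/\Br_0X_l$ is onto;
\item $\sum_w\inv_w\alpha(x_w)=\sum_v\inv_v\alpha(z_v)$ for all $\alpha\in\Br X$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix representatives for $\Br X/\Br_0X$. Enlarge $S$ so that, at every $v\notin S$, the variety $X$ has good reduction and a $k_v$-point, and the representatives vanish on all 0-cycles. By (b), for large $m$ and $v\in S$, the cycle $z_v+mP$ is equivalent to a reduced effective cycle $\Spec E_v\subset X_{k_v}$. Choose $l$ by Lemma~\ref{lem:fields}, with $q_1,q_2$ of distinct residue characteristics. The isomorphisms $l\otimes k_v\cong E_v$ define $x_w$ for $w$ above $S$, and we choose the other $x_w$ arbitrarily. Then (1) is clear and (2) is Lemma~\ref{lem:ram}. Part (3) follows from (1) and the reciprocity law for $P$.
\end{proof}

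\begin{thm}\label{thm:liang}
Let $X_1,\dots,X_r$ be nice admissible $k$-varieties and let $\Sigma$ be a set of primes. Suppose that the $\Sigma$-primary Brauer-Manin obstruction is the only obstruction to the Hasse principle (respectively, to weak approximation) for rational points on $X_{i,l}$ whenever $l/k$ is finite and $\Br X_i\to\Br X_{i,l}/\Br_0X_{i,l}$ is onto. Then the same holds for 0-cycles of every degree on $X=\prod_iX_i$.
\end{thm}

\begin{proof}
We may assume that $\dim X>0$. By Lemma~\ref{lem:prod}, $X$ is admissible. Apply Proposition~\ref{prop:field} to a family $(z_v)$ of degree $\delta$ orthogonal to the $\Sigma$-primary part of $\Br X$, with $S$ containing the bad places of all the $X_i$. Lemma~\ref{lem:ram} applies to each $X_i$ and the field $l$ constructed there. By (3), the image of $(x_w)$ in $X_i(\A_l)$ is therefore orthogonal to the $\Sigma$-primary part of $\Br X_{i,l}$. The hypothesis gives $x\in X(l)$, and $z=N_{l/k}x-mP$ has degree $\delta$. In the case of weak approximation we take $x$ close to $x_w$ for $w$ above $S$. Then (1) and (c) give $z=z_v$ in $\CH_0(X_{k_v})/n$ for $v\in S$.
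\end{proof}

\begin{rmk}
Let $\Sigma$ be the set of prime factors of the integer $c$ in \cite[Thm.~1.5]{BN}. We recover that theorem, without its condition $\gcd(d,\delta)=1$.
\end{rmk}

\section{From Kummer varieties to products and rationally connected varieties}\label{sec:type}

\begin{defn}
Let $W/F$ be nice. Let $\AK(W)\subset A_0(W)$ be the subgroup generated by the classes
\[
N_{F'/F}\,\Gamma_*(y-y'),
\]
where $F'/F$ is finite, $Y$ is a Kummer variety over $F'$, the points $y,y'$ lie in $Y(F')$, and $\Gamma$ is a correspondence from $Y$ to $W_{F'}$.
\end{defn}

These subgroups are stable under norms and correspondences. Their arithmetic use is the following.

\begin{prop}\label{prop:generic}
Assume \Kzero. Let $\Pi$ be a correspondence between nice $k$-varieties $Z$ and $W$ such that $\Pi_*\eta\in\AK(W_{k(Z)})$. Let $(z_v)$ be a family of 0-cycles on $Z$ orthogonal to $\Br Z$. For every $n\geq1$ and every finite set of places $S$, there is $\xi\in A_0(W)$ with $\xi=\Pi_*z_v$ in $\CH_0(W_{k_v})/n$ for all $v\in S$.
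\end{prop}

\begin{proof}
By the Chinese remainder theorem we may assume that $n$ is a power of a prime $p$.

\emph{Step 1: spreading out.} Write $\Pi_*\eta$ as a sum of generators of $\AK$. Over a dense open subset $U\subset Z$, each term extends to a connected finite \'etale cover $\rho:U'\to U$, a smooth projective family $\cY\to U'$ of Kummer varieties, two sections $y,y'$, and a cycle $\Gamma$ on $\cY\times W$. These define a correspondence $\theta$ from $U'$ to $W$ with
\[
\theta_*u=\Gamma_{u*}\bigl(y(u)-y'(u)\bigr)
\]
for every field-valued point $u$ of $U'$. After shrinking $U$, the map $\Pi_*$ is the sum of the maps $\theta_*\rho^*$ on 0-cycles supported on $U$, and Lemma~\ref{lem:spec} holds for each family. By (a) we may assume that all the $z_v$ are supported on $U$. It suffices to approximate $(\theta_*\rho^*z_v)_{v\in S}$ for one term.

\emph{Step 2: the formal lemma.} Let $B\subset\Br\cY$ and $\widetilde U\to U'$ be given by Lemma~\ref{lem:spec}. For $\alpha\in B$ put $\beta_\alpha=y^*\alpha-y'^*\alpha\in\Br U'$. Apply Lemma~\ref{lem:formal} to the corestrictions $\rho_*\beta_\alpha\in\Br U$. For $v\in S'$ write $\rho^*z'_v=\sum_xn_xx$, a finite sum over closed points of $U'_{k_v}$. Then
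\begin{equation}\label{eq:orth}
\sum_{v\in S'}\sum_xn_x\inv_{k_v(x)}\beta_\alpha(x)=0\qquad\text{for all }\alpha\in B.
\end{equation}

\emph{Step 3: choice of a fibre.} Apply Lemma~\ref{lem:point} to all these points $x$. We obtain a number field $L$, a point $u\in U'(L)$ with connected fibre in $\widetilde U$, and distinct places $w_x$ of $L$ with $L_{w_x}=k_v(x)$. We take $u$ so close to $x$ at $w_x$ that $\beta_\alpha(u)=\beta_\alpha(x)$ for all $\alpha\in B$ and $\theta_*u=\theta_*x$ in $\CH_0(W_{L_{w_x}})/n$. The latter is possible by (c), applied to a smooth compactification of $U'$.

Define a family of 0-cycles of degree $0$ on the Kummer variety $\cY_u$ by
\[
\kappa_{w_x}=n_x\bigl(y(u)-y'(u)\bigr),\qquad\kappa_w=0\ \text{ at all other places $w$ of $L$}.
\]
By \eqref{eq:orth} and Lemma~\ref{lem:spec}, it is orthogonal to $(\Br\cY_u)\{p\}$. Choose an integer $e\equiv1\pmod n$ that kills the prime-to-$p$ part of the finite group $\Br\cY_u/\Br_0\cY_u$. Then $(e\kappa_w)$ is orthogonal to $\Br\cY_u$.

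\emph{Step 4: conclusion.} By \Kzero, there is $\kappa\in A_0(\cY_u)$ congruent to $\kappa_w$ modulo $n$ at all places $w$ above $S$. Put $\xi=N_{L/k}\Gamma_{u*}\kappa$. For $v\in S$ we have, in $\CH_0(W_{k_v})/n$,
\[
\xi=\sum_{w\mid v}N_{L_w/k_v}\Gamma_{u*}\kappa_w=\sum_xn_xN_{k_v(x)/k_v}\theta_*x=\theta_*\rho^*z_v.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:dim}
If only Kummer surfaces occur in the expression for $\Pi_*\eta$, then \Kzero\ is needed only for surfaces.
\end{rmk}

We now exhibit elements of $\AK$. The cycles in the next lemma are those that define Samuel's cubic equivalence. For products of curves they are the symbols studied in \cite{RS}. We need a Kummer variety attached to a $2$-covering here, since the quotient by $[-1]$ would give only twice the cycle.

\begin{lemma}\label{lem:bil}
Let $X_1,X_2$ be nice $F$-varieties and let $a_i,a_i'\in X_i(F)$. Then $(a_1-a_1')\times(a_2-a_2')$ lies in $\AK(X_1\times X_2)$. If $X_1$ and $X_2$ are elliptic curves, a Kummer surface suffices.
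\end{lemma}

\begin{proof}
By Bertini's theorem we may assume that the $X_i$ are curves. Let $J_i$ be the Jacobian of $X_i$ and put $P_i=[a_i-a'_i]\in J_i(F)$. We may assume that $P_1\neq0$ and $P_2\neq0$. As $X_i$ has a rational point, there is a Poincar\'e divisor on $J_i\times X_i$. The product of these divisors is a correspondence $\gamma$ from $V=J_1\times J_2$ to $X_1\times X_2$. It sends a point $(Q_1,Q_2)$ to the exterior product $Q_1\times Q_2$ of the two divisor classes.

Give $V$ the involution $\iota(Q_1,Q_2)=(P_1-Q_1,-Q_2)$. Its fixed locus is a torsor under $(J_1\times J_2)[2]$, and $(V,\iota)$ is the associated $2$-covering. The points $(P_1,P_2)$ and $(P_1,0)$ are not fixed. Let $y$ and $y'$ be their images in $\Kum V$. Let $\Gamma$ be pull-back to $\widetilde V$, followed by the blow-down and $\gamma$. Then
\[
\Gamma_*y=P_1\times P_2+0\times(-P_2)=P_1\times P_2,\qquad\Gamma_*y'=0.\qedhere
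\]
\end{proof}

\begin{lemma}\label{lem:laurent}
Let $W/F$ be nice and $z\in A_0(W)$. Suppose that over $F((s))$ we have $z=\Gamma_*(y-y')$, for two rational points $y,y'$ of a Kummer variety and a correspondence $\Gamma$. Then $z\in\AK(W)$.
\end{lemma}

\begin{proof}
The data and the equality are defined over a subfield of $F((s))$ that is finitely generated over $F$. They spread out over a smooth $F$-variety $U$ with this function field. A smooth compactification of $U$ has an $F((s))$-point, hence an $F$-point. By (a), $U$ has a 0-cycle $\sum n_cc$ of degree $1$. Specialising at $c$ gives $z_{F(c)}\in\AK(W_{F(c)})$, and $z=\sum n_cN_{F(c)/F}z_{F(c)}$.
\end{proof}

The next proof uses Koll\'ar's technique of gluing conjugate rational curves and smoothing the result \cite{Ko99}.

\begin{prop}\label{prop:rc}
If $X/F$ is rationally connected and has a 0-cycle $o$ of degree $1$, then $\AK(X)=A_0(X)$.
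\end{prop}

\begin{proof}
Replacing $X$ by $X\times\PP^3$, we may assume that $\dim X\geq3$. By \cite[Thm.~16]{KS}, through two distinct rational points of such a variety there is a smooth, geometrically irreducible family of smooth rational curves on which $T_X\otimes\mathcal O_{\PP^1}(-2)$ is ample. Apply this to the generic pair of points and spread out. We obtain a dense open subset $U\subset X\times X$ and a smooth surjection $\mathcal H\to U$ with geometrically irreducible fibres. The fibre over $(a,b)$ parametrises maps $h:\PP^1\to X$ with
\[
h(0)=a,\qquad h(\infty)=b,\qquad\HH^1(\PP^1,h^*T_X(-2))=0.
\]
We claim that $a-a'\in\AK(X)$ whenever $(a,b)$ and $(a',b)$ lie in $U(F)$, and likewise over finite extensions of $F$.

The claim implies the proposition. Indeed, let $z\in A_0(X)$. By (a), move $z\times o\times o$ into the dense open set of triples $(a,a',b)$ with $(a,b),(a',b)\in U$. Its image under $\pr_{1*}-\pr_{2*}$ is $z$, and each closed point contributes a norm of a class $a-a'$.

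\emph{Step 1: a nodal curve.} Choose a finite extension $L/F$ over which the fibres of $\mathcal H$ above $(a,b)$ and $(a',b)$ both have points. Take two copies $D_0,D_\infty$ of $\PP^1_F$, and embed $\Spec L$ in the affine line of each. Glue $\PP^1_L$ to $D_0$ at $0$ and to $D_\infty$ at $\infty$ along these closed points. This gives a projective, geometrically connected nodal curve $C_0/F$. Let $p_0\in D_0(F)$ and $p_\infty\in D_\infty(F)$ be the points at infinity.

A point of $U$, together with an $L$-point $h$ of the fibre of $\mathcal H$ above it, defines a map $f:C_0\to X$. It is constant on $D_0$ and $D_\infty$, and equal to $h$ on $\PP^1_L$. These data are parametrised by the Weil restriction $M_0$ of $\mathcal H_L$ along $U_L\to U$. Geometrically, $M_0$ is a fibre power of $\mathcal H$ over $U$, so it is geometrically irreducible. It has $F$-points $f$ and $f'$ above $(a,b)$ and $(a',b)$.

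For every map in $M_0$, the sheaf $f^*T_X(-p_0-p_\infty)$ restricts to a sum of copies of $\mathcal O(-1)$ on $D_0\sqcup D_\infty$. The kernel of this restriction is $h^*T_X(-2)$ on $\PP^1_L$. Hence
\begin{equation}\label{eq:h1}
\HH^1\bigl(f^*T_X(-p_0-p_\infty)\bigr)=0.
\end{equation}

\emph{Step 2: smoothing.} Deform $C_0$ to a flat projective curve $\mathcal C$ over $F[[s]]$ with nice generic fibre $C$, and lift $p_0,p_\infty$ to sections. Let $\mathcal M$ be the open subscheme of the $F[[s]]$-scheme of morphisms from $\mathcal C$ to $X$ on which \eqref{eq:h1} holds. The group in \eqref{eq:h1} contains the obstructions to lifting a map with prescribed values at $p_0$ and $p_\infty$ \cite[II.1.7]{Ko96}. So the evaluation map $\mathcal M\to(X\times X)_{F[[s]]}$ is smooth. By Hensel's lemma, $f$ and $f'$ lift to $F[[s]]$-points of $\mathcal M$ with the constant values $(a,b)$ and $(a',b)$. We keep the names $f,f'$ for these lifts.

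As $M_0$ is connected, both lifts lie in one connected component of $\mathcal M$. This component is regular, hence irreducible. Its generic fibre $M$ is smooth and irreducible with a rational point, so it is geometrically integral. The evaluation map $C\times M\to X_{F((s))}$ sends
\[
(p_0-p_\infty)\times(f-f')\quad\text{to}\quad(a-b)-(a'-b)=a-a'.
\]
Apply Lemma~\ref{lem:bil} to $C$ and a nice compactification of $M$. Its proof shows that, over $F((s))$, the class $a-a'$ is of the form $\Gamma_*(y-y')$. Lemma~\ref{lem:laurent} now proves the claim.
\end{proof}

\begin{cor}\label{cor:fib}
Assume \Kzero. Let $f:W\to X$ be a dominant morphism of nice $k$-varieties whose generic fibre is rationally connected and has a 0-cycle of degree $1$. If the Brauer-Manin obstruction is the only obstruction to weak approximation for 0-cycles of degree $\delta$ on $X$, then the same holds for $W$.
\end{cor}

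\begin{proof}
The 0-cycle of degree $1$ defines a degree-preserving correspondence $\sigma$ from $X$ to $W$. Put $\Pi=\mathrm{id}-\sigma\circ f$. The class $\Pi_*\eta$ comes from a 0-cycle of degree $0$ on the base change of the generic fibre to $k(W)$. It lies in $\AK$ by Proposition~\ref{prop:rc}. Let $(z_v)$ be a family of degree $\delta$ orthogonal to $\Br W$, and write $z_v=\sigma_*f_*z_v+\Pi_*z_v$. Approximate $(f_*z_v)$ by the hypothesis and $(\Pi_*z_v)$ by Proposition~\ref{prop:generic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
We pass to a symmetric power, as in \cite{LLZ}. We may assume that $\dim X>0$. Fix $n$, $S$ and a family $(z_v)$ of degree $\delta$ orthogonal to $\Br X$. Proposition~\ref{prop:field} gives an extension $l/k$ of degree $N=\delta+m\deg P$ and a point $(x_w)\in X_l(\A_l)^{\Br}$. Since $X$ has a 0-cycle of degree $\delta$, by (b) we may take $m$ so large that $X$ has a reduced effective 0-cycle of degree $N$. Let $X'$ be a nice compactification of the open set of reduced cycles in $\Sym^NX$. It is rationally connected and has a rational point.

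By Lemma~\ref{lem:prod}, $(x_w)$ lies in the Brauer-Manin set of $R_{l/k}X_l$, which is open. After a small perturbation, the norm map $R_{l/k}X_l\to\Sym^NX$ sends it to a family of reduced cycles, and so to a point $(x'_v)\in X'(\A_k)^{\Br}$. Let $\tau$ be the tautological correspondence from $X'$ to $X$. By (c), $\tau_*x'_v=z_v+mP$ modulo $n$ for $v\in S$. Corollary~\ref{cor:fib}, applied to $X'\to\Spec k$, gives a 0-cycle $z'$ of degree $1$ on $X'$ congruent to $x'_v$ modulo $n$ for $v\in S$. Then $\tau_*z'-mP$ has degree $\delta$ and approximates $(z_v)$.

The groups $A_0(X_{k_v})$ have finite exponent \cite[Prop.~11]{CT05}, and almost all of them vanish \cite[Cor.~9]{KS}. So the case $\delta=0$ gives the exact sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
By induction we may assume that $r=2$. Fix $n$, $S$ and a family $(z_v)$ of degree $1$ on $W=X_1\times X_2$ orthogonal to $\Br W$. By hypothesis there are 0-cycles $o_i$ of degree $1$ on $X_i$ congruent to $\pr_{i*}z_v$ modulo $n$ for $v\in S$. Write $\eta=(\eta_1,\eta_2)$ and $F=k(W)$. Let $\Pi$ be a correspondence from $W$ to $W$ with $\Pi_*\eta=(\eta_1-o_1)\times(\eta_2-o_2)$. Write $o_1\times o_2=\sum n_cc$ as a sum of closed points $c=(c_1,c_2)$ of $W_F$. Then
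\[
\Pi_*\eta=\sum_cn_cN_{F(c)/F}\bigl((\eta_1-c_1)\times(\eta_2-c_2)\bigr),
\]
which lies in $\AK(W_F)$ by Lemma~\ref{lem:bil}. For $v\in S$ we have
\[
\Pi_*z_v=z_v-\pr_{1*}z_v\times o_2-o_1\times\pr_{2*}z_v+o_1\times o_2\equiv z_v-o_1\times o_2\pmod n.
\]
With $\xi$ as in Proposition~\ref{prop:generic}, the cycle $o_1\times o_2+\xi$ approximates $(z_v)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ell}]
By Theorem~\ref{thm:liang}, \Kzero\ holds for surfaces, so Remark~\ref{rmk:dim} is available. For a rational point $P=(P_i)$ on a product of elliptic curves over any field, expanding the exterior product of the cycles $[0]+([P_i]-[0])$ gives
\begin{equation}\label{eq:expand}
[P]=[0]+\sum_i([P_i]-[0])+R(P).
\end{equation}
Here each $P_i$ is placed on its coordinate axis. Every term of $R(P)$ has at least two factors $[P_i]-[0]$. By Lemma~\ref{lem:bil}, $R(P)$ lies in $\AK$ and comes from Kummer surfaces.

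Let $A=\prod E_i$, $X=\Kum A$ and $F=k(X)$. Let $o$ be a $k$-point of the exceptional divisor $\PP^{g-1}$ above $0$. The generic point $\eta$ of $X$ lifts to a point $P\in A^b(F)$ for some $b\in F^*$. Push \eqref{eq:expand} forward along $A^b\dashrightarrow X_F$. The class $[0]$ goes to $o$. The classes $[P_i]-[0]$ go to zero, because $E_i^b\to X_F$ factors through $\PP^1_F$. So $\eta-o$ is the image of $R(P)$, and Proposition~\ref{prop:generic} approximates $(z_v-\delta o)$.

For $A$ itself, apply \eqref{eq:expand} to the generic point. It decomposes $z_v$ into $\delta[0]$, families of degree $0$ on the $E_i$ orthogonal to $\Br E_i$, and a family covered by Proposition~\ref{prop:generic}. The families on the $E_i$ are approximated by Cassels' dual exact sequence, as the Tate-Shafarevich groups are finite (see \cite[Rem.~1.1]{Wi}).
\end{proof}

\section{Transferring sufficiency of the obstruction to field extensions}\label{sec:up}

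We shall show that a torsor over the Weil restriction of a Kummer variety is fibred in Kummer varieties, up to stable birational equivalence. This way of combining descent and fibration is modelled on the work of Harpaz and Wittenberg on homogeneous spaces \cite{HW20}. We use two known results.

\begin{thm}[{\cite[Thm.~2.1]{HW20}}]\label{thm:descent}
Let $Z/k$ be nice and let $\cZ\to Z$ be a torsor under a torus. Every point of $Z(\A_k)^{\Br}$ lifts to an adelic point of some twist of $\cZ$ that is orthogonal to $\Br_{\mathrm{nr}}$ of that twist.
\end{thm}

The second goes back to Harari \cite{Ha}. It is the case of \cite[Thm.~9.17]{HW16} without non-split fibres, which is unconditional by \cite[Thm.~9.11]{HW16}.

\begin{thm}\label{thm:harari}
Let $\cX/k$ be nice and let $h:\cX\to\PP^1$ be a morphism each of whose fibres contains a non-empty geometrically integral open subscheme. Let $U\subset\PP^1$ be open and dense, and let $B\subset\Br h^{-1}(U)$ be a finite subgroup. An adelic point of $\cX$ orthogonal to $(B+h^*\Br k(t))\cap\Br\cX$ can be approximated arbitrarily well by adelic points of smooth fibres $\cX_t$, with $t\in U(k)$, that are orthogonal to $B$.
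\end{thm}

Call a smooth morphism $f:\cZ\to\PP^r_F$ \emph{good} if its non-empty fibres are geometrically integral, the complement of its image has codimension at least $2$, and its fibres over all scheme-theoretic points of some dense open set $P\subset\PP^r$ are admissible. For a smooth, geometrically integral $k$-variety $\cZ$, let $\cZ(k_\Omega)^{\{2\}}$ be the set of points of $\prod_v\cZ(k_v)$ orthogonal to $(\Br_{\mathrm{nr}}\cZ)\{2\}$, with the product topology.

\begin{prop}\label{prop:good}
Let $f:\cZ\to\PP^r_F$ be good. Then $\cZ$ is admissible. If $F=k$, then every point of $\cZ(k_\Omega)^{\{2\}}$ can be approximated by points of $\cZ_t(k_\Omega)^{\{2\}}$ with $t\in P(k)$.
\end{prop}

\begin{proof}
An unramified class in $\HH^1(\overline\cZ,\mu)$ vanishes on the geometric generic fibre, so it comes from the function field of $\PP^r$. Since $f$ is smooth and its image contains all points of codimension $1$, the class is unramified on $\PP^r$, and hence zero. Similarly, a subgroup of finite index in $\Br_{\mathrm{nr}}\cZ$ comes from $\Br F(\PP^r)$. The fibres in codimension $1$ are geometrically integral, so these classes have no residues on $\PP^r$ and are constant. Thus $\cZ$ is admissible.

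We prove the second assertion by induction on $r$, the case $r=0$ being trivial. Choose a pencil of hyperplanes $(H_t)$ whose base locus $\Lambda$ contains no component of $\PP^r\setminus f(\cZ)$. The restriction of $f$ over $H_t$ is good for the generic $t$ and for almost all $t\in\PP^1(k)$. Let $\cX$ be a nice compactification of $\cZ\setminus f^{-1}(\Lambda)$ on which the pencil is a morphism $h:\cX\to\PP^1$. Each fibre contains the non-empty geometrically integral open subscheme $f^{-1}(H_t\setminus\Lambda)$. By the first assertion, $\cX$ and the generic fibre of $h$ are admissible. Take $B$ and $\widetilde U\to U$ from Lemma~\ref{lem:spec}, with $p=2$. Shrink $U$ so that, for $t\in U(k)$, the hyperplane $H_t$ meets $P$ and $f$ is good over it.

The points of $U(k)$ with disconnected fibre in $\widetilde U$ form a thin set. By \cite[Thm.~3.5.3]{SeT}, they are excluded by non-empty open conditions at finitely many places, which may be chosen outside any given finite set. For almost all $v$, the map $\cX(k_v)\to\PP^1(k_v)$ is onto by the Lang-Weil estimates, and every class in $\Br\cX$ is constant on $\cX(k_v)$. So we may assume that our adelic point satisfies these conditions.

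A class of odd order in $(B+h^*\Br k(t))\cap\Br\cX$ comes from $\Br k(t)$, so it is constant by the residue argument above. Theorem~\ref{thm:harari} therefore applies. It gives a nearby adelic point of a fibre $\cX_t$ orthogonal to $B$, and hence to $(\Br\cX_t)\{2\}$ by Lemma~\ref{lem:spec}. As $\cX_t$ is admissible, we may move this point into $f^{-1}(H_t\setminus\Lambda)$. The induction hypothesis for $H_t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Let $X\in\KK_l$ and $(x_w)\in X(\A_l)^{\Br}$. By Lemma~\ref{lem:geom}, $X=\Kum V$ for a $2$-covering $V$ of an abelian variety $A/l$ of dimension $g$. Write $T=\Spec E$, where $E$ is an \'etale $l$-algebra of degree $4^g$, and let $N$ denote the norm from $E$ to $l$. Put $m=[l:k]$ and $Z=R_{l/k}X$. By Lemma~\ref{lem:prod} we may view $(x_w)$ as a point of $Z(\A_k)^{\Br}$.

\emph{Step 1: a torsor over $Z$.} The map $D\to T$ embeds $D$ as a divisor in $X_E=X\times_lT$. Let $\mathcal N$ be the associated line bundle on $X_E$, with canonical section $s$. Its norm is $\mathcal O_X(D)$. There are a line bundle $\mathcal L$ on $X$ and an isomorphism $\mathcal O_X(D)\cong\mathcal L^{\otimes2}$ such that $\widetilde{V^b}$ is given in $\mathcal L$ by the equation $N(s)=b\lambda^2$.

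For $c\in l^*$ define $\cZ_c$ as follows. Its points over a $k$-algebra $R$ are the tuples $(x,e,\lambda,d)$, where $x\in X(R\otimes_kl)$, $e$ generates $x^*\mathcal N$ over $R\otimes_kE$, $\lambda$ generates $x^*\mathcal L$, $d\in R^*$, and
\[
N(e)=cd\lambda^2.
\]
This is a torsor over $Z$ under the kernel $G$ of
\[
R_{E/k}\G_m\times R_{l/k}\G_m\times\G_m\longrightarrow R_{l/k}\G_m,\qquad(e,\lambda,d)\longmapsto N(e)\lambda^{-2}d^{-1}.
\]
The norm is geometrically split, so $G$ is a torus. By Hilbert's Theorem 90, $l^*\to\HH^1(k,G)$ is onto, so the twists of $\cZ_1$ are the $\cZ_c$. By Theorem~\ref{thm:descent}, we can fix $c$ and a lift $(z_v)$ of $(x_w)$ to $\cZ_c$ that is orthogonal to $\Br_{\mathrm{nr}}\cZ_c$.

\emph{Step 2: a fibration.} The formula $u=s(x)/e$ defines a morphism from $\cZ_c$ to the affine space $R_{E/k}\A^1$. Geometrically, $u$ has a coordinate $u_{\sigma,t}$ for each embedding $\sigma$ of $l$ over $k$ and each point $t$ of $T_\sigma$. This coordinate vanishes exactly when $x_\sigma$ lies on the component $D_t\cong\PP^{g-1}$ of $D_\sigma$.

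Suppose that $u$ is invertible and put $b=cN(u)$. The fibre above $u$ is given by $N(s(x))=bd\lambda^2$. It is the quotient of $R_{l/k}(V^b\setminus T)\times\G_m$ by the diagonal action of $\{\pm1\}$. So it is a $\G_m$-torsor over
\[
Y_b^\circ=R_{l/k}(V^b\setminus T)/\{\pm1\}.
\]
Now $R_{l/k}V^b$ is the $2$-covering of $R_{l/k}A^b$ attached to $R_{l/k}T$. Thus $Y_b^\circ$ is open in the Kummer variety $Y_b=\Kum(R_{l/k}V^b)$. This description holds over the residue field of any point $u$ of $R_{E/k}\G_m$.

Suppose next that $u$ is a geometric point at which only $u_{\sigma,t}$ vanishes. Then $x_\sigma$ ranges over $D_t$ and $\lambda_\sigma$ is arbitrary. The components of $e_\sigma$ other than $e_{\sigma,t}$ are determined by $u$, and $e_{\sigma,t}$ is determined by $N(e)=cd\lambda^2$. So the fibre is the product of a $\G_m$-torsor over $D_t$ and the quotient of $\prod_{\sigma'\neq\sigma}(V_{\sigma'}\setminus T_{\sigma'})\times\G_m$ by $\{\pm1\}$.

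In both cases the fibre is smooth and geometrically integral of dimension $gm+1$, which is $\dim\cZ_c-[E:k]$. So the morphism is smooth along these fibres. Let $\cZ\subset\cZ_c$ be the open set where at most one coordinate of $u$ vanishes, and let $f:\cZ\to\PP(E)$ be given by $[u]$. The action $(e,\lambda)\mapsto(\rho e,\rho^{4^g/2}\lambda)$ of $\G_m$ rescales $u$. Hence the fibres of $f$ are the products of the fibres above with $\G_m$. Kummer varieties over finitely generated fields are admissible, so $f$ is good, with $P$ the locus where $u$ is invertible.

\emph{Step 3: choice of a fibre.} By Proposition~\ref{prop:good}, $\cZ$ is admissible. Let $S$ be a finite set of places containing those where we wish to approximate, such that all classes in $\Br Z$ and $\Br_{\mathrm{nr}}\cZ$ have constant evaluation outside $S$. Choose finite places $q_1,q_2\notin S$, of distinct odd residue characteristics, that split completely in $E$ and above which $c$ is a unit and $A$ has good reduction.

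Move $(z_v)$ slightly so that it lies in $\cZ$. Replace $z_{q_i}$ by a point at which one coordinate of $u$ is a uniformiser and the others are units. Such a point exists, because the corresponding Kummer variety over $k_{q_i}$ has a rational point on its branch divisor, and hence a Zariski dense set of them.

Proposition~\ref{prop:good} now gives $b\in l^*$ and a point $(y_v)\in\prod_vY_b^\circ(k_v)$ orthogonal to $(\Br Y_b)\{2\}$, with two further properties. First, its image under $\pi:Y_b^\circ\to Z$ is close to $(x_w)$ at $S$, and so lies in $Z(\A_k)^{\Br}$. Second, for $i=1,2$, the element $b$ has odd valuation at exactly one place of $l$ above $q_i$.

\emph{Step 4: classes of odd order.} Let $p$ be an odd prime and let $\alpha\in(\Br Y_b)\{p\}$. Lift its restriction to a class $a\in\HH^2(Y_b^\circ,\mu)\{p\}$. The map $\pi$ is a finite \'etale cover of $R_{l/k}(X\setminus D)$. Geometrically it is Galois, with group $\Delta=\{\pm1\}^m/\{\pm1\}$. Since $g\geq2$ and $p$ is odd, purity shows that $\HH^1(\overline{Y_b^\circ},\mu)\{p\}=0$ and
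\[
\HH^2(\overline{Y_b^\circ},\mu)\{p\}=\Bigl({\bigwedge}^2\bigoplus_\sigma\HH^1(\overline{A^b_\sigma},\Z_p)\Bigr)\otimes\Q_p/\Z_p(1).
\]
Choose $i$ with $q_i\nmid p$. Some inertia element at $q_i$ acts as $-1$ on exactly one summand $\HH^1(\overline{A^b_\sigma},\Z_p)$ and trivially on the others. Its conjugates do the same for every $\sigma$. Hence every Galois invariant class is invariant under $\Delta$.

It follows that $2^{m-1}a-\pi^*\pi_*a$ is geometrically trivial, and so constant. Corestriction preserves unramified classes, so $\pi_*\alpha\in\Br Z$. Therefore $\alpha\in\pi^*\Br Z+\Br_0Y_b$. By Step 3, $(y_v)$ is orthogonal to $\alpha$. We conclude that $(y_v)\in Y_b(\A_k)^{\Br}$.

\emph{Step 5: conclusion.} By hypothesis, the Kummer variety $Y_b/k$ has a rational point. The Lang-Nishimura lemma gives $X(l)=Z(k)\neq\emptyset$. In the case of weak approximation, take a rational point of $Y_b^\circ$ close to $y_v$ for $v\in S$. Its image in $Z(k)=X(l)$ approximates $(x_w)$.
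\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:up}, the hypothesis on rational points holds for the members of $\KK_l$ over every number field $l$. Write $W=X\times X'$, where $X'$ is the product of the factors of type (2). Theorem~\ref{thm:liang}, with $\Sigma$ the set of all primes, gives the conclusion for $X$. As $X'$ has a 0-cycle of degree $1$, this settles the Hasse principle. In the case of weak approximation, Theorem~\ref{thm:liang} also gives \Kzero, and we apply Corollary~\ref{cor:fib} to $W\to X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By \cite[Thm.~1.7]{CV}, a Kummer variety over a number field that has an adelic point orthogonal to the $2$-primary part of its Brauer group has a non-empty Brauer-Manin set. By Theorem~\ref{thm:up} it then has a rational point. Apply Theorem~\ref{thm:liang} with $\Sigma=\{2\}$.
\end{proof}

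\end{document}
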